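\documentclass{amsart}

\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,final]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Hyc}{\mathrm{Hyc}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rec}{Rec}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{theoremintro}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remarks}[subsection]{Remarks}

\begin{document}

\title[The diagonal and Frobenius manifolds]{Neighbourhoods of the diagonal and homotopy Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


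\begin{abstract}
We give a short proof of the theorem of Dotsenko, Shadrin and Vallette on homotopy Frobenius manifold structures on the de Rham cohomology of Poisson and Jacobi manifolds, including the statement about rectification. It combines the classical homotopy transfer theorem with the two projections from a tubular neighbourhood of the diagonal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Koszul showed in \cite{Koszul85} that a Poisson structure $\omega$ on a manifold $M$ turns the de Rham algebra of $M$ into a differential graded Batalin--Vilkovisky algebra, with operator $\Delta=[i(\omega),d]$. Barannikov and Kontsevich \cite{BK98} found that the cohomology of certain dg $\BV$-algebras is a formal Frobenius manifold, and Merkulov \cite{Merkulov98} applied their construction to symplectic manifolds with the hard Lefschetz property.

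The operad of formal Frobenius manifolds is Koszul \cite{Getzler95}, so these structures have a version up to homotopy. Drummond-Cole and Vallette \cite{DCV13} attached to each homotopy Frobenius manifold a dg $\BV$-algebra, its rectification. Dotsenko, Shadrin and Vallette \cite{DSV15} then proved that the de Rham cohomology of every Poisson or Jacobi manifold is a homotopy Frobenius manifold, and that in the Poisson case one recovers Koszul's algebra by rectifying it.

\smallskip

This note gives a simpler proof of their result, in the following form.

\begin{theoremintro}[\ref{thm:Poisson}, \ref{thm:Jacobi}]
Let $M$ be a Poisson or a Jacobi manifold. The product on the de Rham cohomology of $M$ extends to a natural homotopy Frobenius manifold structure. Its rectified dg $\BV$-algebra is homotopy equivalent to Koszul's algebra $(\Omega^\bullet(M),d,\wedge,\Delta)$ in the Poisson case, and to the rectification of the commutative $\BV_\infty$-algebra of differential forms in the Jacobi case.
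\end{theoremintro}

Here ``natural'' means that the structure is independent of all choices up to $\infty$-isotopy, and that the map induced in cohomology by any smooth map extends to an $\infty$-morphism. The assertion on the rectification in the Jacobi case is an addition to the statement of \cite{DSV15}.

The idea is as follows. Let $X$ be a tubular neighbourhood of the diagonal in the product of Poisson manifolds $(M,\omega)\times(M,0)$. The two projections
$$(M,\omega)\longleftarrow X\longrightarrow (M,0)$$
are Poisson maps, and they are homotopy equivalences. So it is enough to treat the zero Poisson structure. There $\Delta=0$, and the ordinary homotopy transfer theorem applies.

\smallskip

Two proofs of the theorem are in the literature, and both start by conjugating $d$ with $e^{i(\omega)z}$. The original one \cite{DSV15} deduces a Hodge-to-de Rham degeneration from a minimal model theorem for multicomplexes, and then invokes the transfer theorem of \cite{DCV13} for the minimal model of the operad $\BV$. The other one, indicated in \cite{DSV15} and carried out in \cite[Theorem~2.7]{CW24}, rests on the theorem of Khoroshkin, Markarian and Shadrin \cite{KMS13} that the operad of Frobenius manifolds is the homotopy quotient of $\BV$ by $\Delta$. Our proof uses none of these ingredients.

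That Koszul's algebra is quasi-isomorphic to the one with $\Delta=0$ is not new. Guan and Muro \cite{GM23} obtained this by computing the homology of the operad generated by the wedge product and the contraction $i(\omega)$. The work closest to ours is that of Cirici and Wilson \cite[Proposition~2.9]{CW24}, who gave a short algebraic proof by conjugating the differential of $\Omega^\bullet(M)[t,dt]$ with the exponential of $t\,i(\omega)z$. Their argument could replace our Section~\ref{sec:Diagonal}, and it applies to dg commutative algebras other than the de Rham algebra. Both papers use this fact to identify a structure that has first been constructed by means of \cite{DCV13} or \cite{KMS13}.

We contribute two things. The first is the observation that this fact already implies the theorem, so that the deep results of \cite{DCV13,KMS13} can be dropped. The second is a proof of the fact in which no operator is deformed or conjugated: all we need to know about $\Delta$ is that it commutes with pull-back along Poisson maps. This proof may be seen as a multiplicative counterpart of an idea of Braun and Lazarev \cite[Theorem~4.4]{BL13}, who derived the degeneration property from the Poincar\'e lemma.

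\smallskip

The structure we obtain is the one that Guan and Muro call trivial: it consists of the higher commutative products of $M$ and does not depend on~$\omega$. The construction of \cite{DSV15} depends on a choice of retract onto cohomology. For completeness, we show at the end that the diagonal also yields the degeneration on which that construction relies, for every deformation retract.

\subsection*{Layout.} Section~\ref{sec:Transfer} recalls the standard facts on transfer and rectification and applies them to commutative algebras. Section~\ref{sec:Diagonal} contains the geometric argument. The theorem is deduced for Poisson manifolds in Section~\ref{sec:Poisson} and for Jacobi manifolds in Section~\ref{sec:Jacobi}.

\subsection*{Conventions.} The ground field is $\RR$. Manifolds are smooth, Hausdorff, second countable and without boundary; they need not be compact. Degrees are homological, so a $k$-form has degree $-k$. Morphisms written with straight arrows are strict. Two algebras are \emph{homotopy equivalent} if they are joined by a zigzag of quasi-isomorphisms.

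\section{Transfer and rectification}\label{sec:Transfer}

\begin{definition}[Homotopy Frobenius manifold]
Let $\Hyc$ be the operad $H_\bullet(\overline{\mathcal M}_{0,n+1})$. It is generated by symmetric operations $\mu_n$ of arity $n\ge2$ and degree $2(n-2)$, and it is Koszul \cite{Getzler95}. A \emph{homotopy Frobenius manifold} is an algebra over its Koszul resolution $\Hyc_\infty$.
\end{definition}

The quotient of $\Hyc$ by its elements of positive degree is the operad $\Com$. Thus every dg commutative algebra is a $\Hyc$-algebra, with $\mu_2$ the product and $\mu_n=0$ for $n\ge3$.

The next proposition is the case $\Hyc$ of a textbook result that holds for every Koszul operad.

\begin{proposition}[Homotopy transfer, \cite{LV12}]\label{prop:HTT}
Let $A$ be a dg $\Hyc$-algebra. The $\Hyc$-algebra structure induced on $H(A)$ extends to a homotopy Frobenius manifold structure for which there exist
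\begin{enumerate}
\item $\infty$-morphisms $i_\infty\colon H(A)\rightsquigarrow A$ and $p_\infty\colon A\rightsquigarrow H(A)$ inducing the identity in homology;
\item quasi-isomorphisms of homotopy Frobenius manifolds $H(A)\xleftarrow{\ \sim\ }C\xrightarrow{\ \sim\ }A$.
\end{enumerate}
\end{proposition}

\begin{proof}
The structure and (1) are in \cite[Sections~10.3--10.4]{LV12}. For (2), let $C$ be the bar--cobar construction of $H(A)$ relative to the universal twisting morphism into $\Hyc_\infty$. This twisting morphism is Koszul, so the counit $C\to H(A)$ is a quasi-isomorphism \cite[Section~11.3]{LV12}. By adjunction, $i_\infty$ defines a morphism $C\to A$. On the subcomplex $H(A)\subset C$, the counit is the identity and $C\to A$ is the first component of $i_\infty$. Hence $C\to A$ is a quasi-isomorphism as well.
\end{proof}

Recall that a \emph{dg $\BV$-algebra} is a dg commutative algebra with an operator $\Delta$ of degree $1$ and order at most $2$ such that $\Delta^2=0$ and $d\Delta+\Delta d=0$. A \emph{homotopy $\BV$-algebra} is an algebra over the Koszul resolution $\BV_\infty\to\BV$. As a graded operad, $\BV_\infty$ is freely generated by a binary product of degree $0$ and by operations of positive degree \cite[Section~1]{GCTV12}.

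\begin{proposition}[Rectification, \cite{GCTV12}]\label{prop:Rect}
The bar--cobar construction $R=\Omega_\kappa\mathrm{B}_\iota$ is a functor from homotopy $\BV$-algebras to dg $\BV$-algebras which preserves quasi-isomorphisms. For a dg $\BV$-algebra $B$, the counit $R(B)\to B$ is a quasi-isomorphism of dg $\BV$-algebras.
\end{proposition}

\begin{definition}[Rectified dg $\BV$-algebra, {\cite[Section~6.3]{DCV13}}]
A homotopy Frobenius manifold $V$ is a homotopy $\BV$-algebra by restriction along the morphism of dg operads $\rho\colon\BV_\infty\to\Hyc_\infty$ which projects onto the minimal model of $\BV$ and then kills the unary generators. Its \emph{rectified dg $\BV$-algebra} is $\Rec(V):=R(\rho^*V)$.
\end{definition}

The morphism $\rho$ is needed in order to state the theorem. The proof uses nothing about it except that it sends the product to the product.

\begin{lemma}\label{lem:Degree}
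Any two morphisms of dg operads $\BV_\infty\to\Com$ that send the product to the product are equal.
\end{lemma}

\begin{proof}
The other generators of $\BV_\infty$ have positive degree, and $\Com$ is concentrated in degree $0$.
\end{proof}

\begin{theorem}\label{thm:Commutative}
For a dg commutative algebra $A$, the product of $H(A)$ extends to a natural homotopy Frobenius manifold structure whose rectification is homotopy equivalent to the dg $\BV$-algebra $A_0:=(A,d,\cdot\,,\Delta=0)$.
\end{theorem}

\begin{proof}
View $A$ as a $\Hyc$-algebra and apply Proposition~\ref{prop:HTT}. The operad $\BV_\infty$ acts through $\Com$ both on $\rho^*A$ and on $A_0$, so $\rho^*A=A_0$ by Lemma~\ref{lem:Degree}. Proposition~\ref{prop:Rect} now gives quasi-isomorphisms of dg $\BV$-algebras
$$\Rec(H(A))\xleftarrow{\ \sim\ }\Rec(C)\xrightarrow{\ \sim\ }\Rec(A)=R(A_0)\xrightarrow{\ \sim\ }A_0\ .$$
As for naturality, a morphism $f\colon A\to A'$ of dg commutative algebras gives the $\infty$-morphism $p'_\infty\,f\,i_\infty$, whose first component is $H(f)$. For $f=\id_A$, this is an $\infty$-isotopy between the structures coming from any two choices.
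\end{proof}

\section{Neighbourhoods of the diagonal}\label{sec:Diagonal}

\begin{definition}[Related bivector fields]
Let $f\colon N\to M$ be a smooth map. A bivector field $\eta$ on $N$ is \emph{$f$-related} to a bivector field $\omega$ on $M$ if $(\Lambda^2T_xf)(\eta_x)=\omega_{f(x)}$ for all $x\in N$.
\end{definition}

In this case, the definition of the pull-back of a form gives, at each point,
\begin{equation}\label{eq:Related}
i(\eta)\,f^*=f^*\,i(\omega)\ ,
\end{equation}
where $i(-)$ denotes contraction.

\begin{theorem}\label{thm:Diagonal}
For every bivector field $\omega$ on a manifold $M$, there are a manifold $X$ with a bivector field $\widetilde\omega$ and quasi-isomorphisms of dg commutative algebras
\begin{equation}\label{eq:Cospan}
\Omega^\bullet(M)\xrightarrow{\ \pr_1^*\ }\Omega^\bullet(X)\xleftarrow{\ \pr_2^*\ }\Omega^\bullet(M)
\end{equation}
such that $i(\widetilde\omega)\,\pr_1^*=\pr_1^*\,i(\omega)$ and $i(\widetilde\omega)\,\pr_2^*=0$. If $\omega$ is Poisson, then so is $\widetilde\omega$.
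\end{theorem}

\begin{proof}
Let $X\subset M\times M$ be an open tubular neighbourhood of the diagonal, and let $\pr_1,\pr_2\colon X\to M$ be the projections. The diagonal embedding $e\colon M\to X$ is a homotopy equivalence, being the zero section of a vector bundle. Since $\pr_1e=\pr_2e=\id_M$, both $\pr_1^*$ and $\pr_2^*$ are quasi-isomorphisms.

Let $\widetilde\omega$ be the restriction to $X$ of the bivector field $(\omega,0)$ on $M\times M$. It is $\pr_1$-related to $\omega$ and $\pr_2$-related to $0$, so the two identities are instances of \eqref{eq:Related}. Finally, an open subset of a product of Poisson manifolds is a Poisson manifold.
\end{proof}

\section{Poisson manifolds}\label{sec:Poisson}

\begin{proposition}[\cite{Koszul85}]\label{prop:Koszul}
For a Poisson manifold $(M,\omega)$, the operator $\Delta_\omega:=[i(\omega),d]$ makes the de Rham algebra $\Omega^\bullet(M)$ a dg $\BV$-algebra.
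\end{proposition}

This is also a special case of Lemma~\ref{lem:Bivector} below.

\begin{theorem}\label{thm:Poisson}
Let $(M,\omega)$ be a Poisson manifold. The product on $H^\bullet_{DR}(M)$ extends to a natural homotopy Frobenius manifold structure whose rectification is homotopy equivalent to the dg $\BV$-algebra $(\Omega^\bullet(M),d,\wedge,\Delta_\omega)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Commutative} for $A=\Omega^\bullet(M)$, there is a natural structure whose rectification is homotopy equivalent to $(\Omega^\bullet(M),d,\wedge,0)$. The maps of Theorem~\ref{thm:Diagonal} commute with $d$ and with the contractions, so they are quasi-isomorphisms of dg $\BV$-algebras
\[
(\Omega^\bullet(M),d,\wedge,\Delta_\omega)\xrightarrow{\ \pr_1^*\ }(\Omega^\bullet(X),d,\wedge,\Delta_{\widetilde\omega})\xleftarrow{\ \pr_2^*\ }(\Omega^\bullet(M),d,\wedge,0)\ .\qedhere
\]
\end{proof}

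\begin{remarks}$ \ $
\begin{itemize}
\item[$\diamond$] The diagram \eqref{eq:Cospan} is compatible with Poisson maps $f\colon N\to M$. Indeed, one can choose the tubular neighbourhood $X_N$ inside $(f\times f)^{-1}(X_M)$, and then $f\times f\colon X_N\to X_M$ is a Poisson map that commutes with both projections.

\item[$\diamond$] By \cite{GM23} and \cite[Proposition~2.9]{CW24}, the structure of Theorem~\ref{thm:Poisson} agrees, up to $\infty$-isomorphism, with the one obtained from \cite{KMS13} when $\Delta_\omega$ is trivialised by the contraction $i(\omega)$.
\end{itemize}
\end{remarks}

\section{Jacobi manifolds}\label{sec:Jacobi}

\begin{definition}[Jacobi manifold, \cite{Lichnerowicz78}]
A \emph{Jacobi structure} on $M$ consists of a bivector field $\omega$ and a vector field $E$ with $[\omega,\omega]=2E\wedge\omega$ and $[E,\omega]=0$. Poisson structures are the case $E=0$.
\end{definition}

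Theorem~\ref{thm:Commutative} already provides $H^\bullet_{DR}(M)$ with a natural homotopy Frobenius manifold structure extending the product. To relate it to the Jacobi structure, we need the algebra that replaces Koszul's.

\begin{definition}[Commutative $\BV_\infty$-algebra, \cite{Kravchenko00}]
A \emph{commutative $\BV_\infty$-algebra} is a dg commutative algebra with operators $\Delta_0=d,\Delta_1,\Delta_2,\ldots$, where $\Delta_n$ has degree $2n-1$ and order at most $n+1$, such that $\sum_{j+k=n}\Delta_j\Delta_k=0$ for every $n$.
\end{definition}

These algebras are particular homotopy $\BV$-algebras: there is a morphism from $\BV_\infty$ to their operad which sends the product to the product \cite{GCTV12}. So the functor $R$ applies to them.

The following lemma is due to \cite{DSV15} for Jacobi manifolds and appears in general in \cite{CW24}. We include the proof.

\begin{lemma}\label{lem:Bivector}
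For any bivector field $\omega$ on $M$, the operators $\Delta_n:=\frac1{n!}\ad_{i(\omega)}^n(d)$ make $\Omega^\bullet(M)$ a commutative $\BV_\infty$-algebra, denoted by $\Omega^\bullet(M,\omega)$. For a Jacobi manifold,
$$\Delta_1=[i(\omega),d]\ ,\qquad \Delta_2=i(E)i(\omega)\ ,\qquad \Delta_n=0\ \text{ for } n\ge3\ .$$
\end{lemma}

\begin{proof}
The operator $i(\omega)$ has degree $2$ and order at most $2$, and the commutator of operators of orders at most $a$ and $b$ has order at most $a+b-1$. So $\Delta_n$ has the required degree and order; it vanishes on constants. The relations follow by applying the Leibniz rule to $\ad_{i(\omega)}^n(d\circ d)=0$. The formula for $\Delta_2$ is the Cartan identity $[i(\omega),[i(\omega),d]]=i([\omega,\omega])$, with the sign conventions of \cite{Koszul85,DSV15}. The higher operators vanish because $i(\omega)$ commutes with all contractions.
\end{proof}

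\begin{theorem}\label{thm:Jacobi}
Let $(M,\omega,E)$ be a Jacobi manifold. The product on $H^\bullet_{DR}(M)$ extends to a natural homotopy Frobenius manifold structure whose rectification is homotopy equivalent to $R(\Omega^\bullet(M,\omega))$.
\end{theorem}

\begin{proof}
Take the structure given by Theorem~\ref{thm:Commutative} for $A=\Omega^\bullet(M)$. The maps of Theorem~\ref{thm:Diagonal} commute with $d$ and with the contractions, so they are quasi-isomorphisms of commutative $\BV_\infty$-algebras
\begin{equation}\label{eq:CospanInfty}
\Omega^\bullet(M,\omega)\xrightarrow{\ \pr_1^*\ }\Omega^\bullet(X,\widetilde\omega)\xleftarrow{\ \pr_2^*\ }\Omega^\bullet(M,0)\ .
\end{equation}
By Lemma~\ref{lem:Degree}, the homotopy $\BV$-algebra $\Omega^\bullet(M,0)$ is $A_0$. Applying Proposition~\ref{prop:Rect}, we see that $R(\Omega^\bullet(M,\omega))$ is homotopy equivalent to $A_0$, hence to $\Rec(H^\bullet_{DR}(M))$.
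\end{proof}

The main theorem is now proved. The same diagram also gives the Hodge-to-de Rham degeneration, which we have not used.

\begin{corollary}[\cite{DSV15}]\label{cor:Degeneration}
Let $M$ be a Jacobi manifold, and let $(i,p,h)$ be a deformation retract of $\Omega^\bullet(M)$ onto $H=H^\bullet_{DR}(M)$, with $ip-\id=dh+hd$. Then, for all $n\ge1$,
$$\Delta'_n:=\sum_{\substack{j_1+\dots+j_k=n\\ j_1,\dots,j_k\ge1}}p\,\Delta_{j_1}h\,\Delta_{j_2}h\cdots h\,\Delta_{j_k}\,i=0\ .$$
\end{corollary}

\begin{proof}
Let $z$ be a variable of degree $-2$. For each of the three algebras $B$ in \eqref{eq:CospanInfty}, equip $B[z]$ with the differential $D=\sum_{n\ge0}\Delta_nz^n$. The filtration by powers of $z$ is finite in each degree, so $\pr_1^*$ and $\pr_2^*$ are quasi-isomorphisms for $D$. The map $H(B[z],D)\to H(B,d)$ given by $z\mapsto0$ is onto for $B=\Omega^\bullet(M,0)$, where $D=d$. It is therefore onto for $B=\Omega^\bullet(M,\omega)$.

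By the perturbation lemma \cite{Crainic04}, the operator $D'=\sum_{n\ge1}\Delta'_nz^n$ is a differential on $H[z]$, and there is a chain map $(\Omega^\bullet(M)[z],D)\to(H[z],D')$ that reduces to $p$ modulo $z$. Hence every $x\in H$ is the constant term of a $D'$-cycle $x+x_1z+\cdots$. If $\Delta'_1,\dots,\Delta'_{n-1}$ vanish, then the coefficient of $z^n$ in the equation $D'(x+x_1z+\cdots)=0$ reads $\Delta'_nx=0$. We conclude by induction on $n$.
\end{proof}

\begin{remarks}$ \ $
\begin{itemize}
\item[$\diamond$] The vanishing of the $\Delta'_n$ is exactly the hypothesis under which \cite{DCV13}, and \cite[Proposition~10]{DSV13} in the Jacobi case, transfer a homotopy Frobenius manifold structure along the retract $(i,p,h)$. So Corollary~\ref{cor:Degeneration} also recovers the particular structures built in \cite{DSV15}, without the minimal model theorem for multicomplexes or the gauge Hodge condition. We do not claim that these are isomorphic to ours as homotopy Frobenius manifolds; see \cite{CW24} for the role played by the retract.

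\item[$\diamond$] The proof of Theorem~\ref{thm:Jacobi} does not use the Jacobi equations, so it is valid for an arbitrary bivector field.
\end{itemize}
\end{remarks}

\end{document}
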